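\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{On equidistant submanifolds with isometric holonomy}
\author{Claude}
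\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a partition of a Riemannian manifold into equidistant submanifolds is always a smooth singular foliation, and the local models of such partitions, which live on round spheres, have not been classified. We solve both problems away from the boundary of the leaf space, provided that the holonomy preserves some metric on the regular leaves. The partition is then smooth, and each model is a product of octonionic Hopf foliations followed by a group action. The classification is local, holds in every dimension and codimension, and applies to Finsler submersions on Randers spheres of constant flag curvature.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{transnormal system} is a partition of a Riemannian manifold into connected smooth submanifolds, the leaves, such that a geodesic orthogonal to one leaf is orthogonal to all the leaves it meets \cite{Bolton}. We consider systems with closed leaves, for which this means that the leaves are equidistant. When every vector tangent to a leaf extends to a smooth vector field tangent to all leaves, the system is a \emph{singular Riemannian foliation} (SRF for short) \cite{Molino}.

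In their study of equifocal Finsler submanifolds, Alexandrino, Alves and Javaloyes \cite{AAJ} ask under which conditions equidistant fibers form a smooth singular foliation. The question is open even for Riemannian metrics; see \cite[Final remarks]{WilkingDual} and \cite{LW}. The case of leaf closures of an SRF is Molino's conjecture, proved in \cite{AR}.

Behind this question lies the classification of the local models, which are the transnormal systems of round spheres. Isoparametric foliations are well understood, see e.g. \cite{Th,FKM}. So are submersions with totally geodesic fibers \cite{Escobales,Ranjan}, SRFs with leaves of dimension at most three \cite{GG,RadLow}, and foliations without singular leaves \cite{GG,WilkingIndex,LWspheres}. Further inhomogeneous examples were constructed in \cite{RadClifford}. In this article we treat both problems with no restriction on the dimension, the codimension or the second fundamental form of the leaves. Our two hypotheses are as follows.

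Let $\pi:\U\to B$ be a Riemannian submersion defined on an open subset of a complete manifold, with vertical distribution $\V$. A unit horizontal vector $\xi$ at $x$ extends to a basic field along the fiber and defines the endpoint maps $\eta^t_\xi(y)=\exp_y(t\xi_y)$. The fields $t\mapsto d\eta_\xi^t(u)$, $u\in\V_x$, are the \emph{holonomy Jacobi fields}. We say that $\xi$ is \emph{non-focal} if $d\eta^t_\xi$ is injective at $x$ for all $t\in\RR$. If the leaf space of a transnormal system has no boundary, almost every horizontal vector is non-focal.

We say that $\pi$ has \emph{isometric holonomy} if there is a smooth inner product $q$ on $\V$ for which the holonomy Jacobi fields have constant length near $t=0$. No relation between $q$ and the ambient metric is required. This holds whenever the holonomy group lies in a compact Lie group acting smoothly on the fiber, for instance for the principal orbits of a compact group of isometries. See \cite{Speranca} for its relation with bounded holonomy.

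Recall that the \emph{octonionic lines} of $\OO^2=\RR^{16}$ are the subspaces $\{(v,mv):v\in\OO\}$, $m\in\OO$, and $0\times\OO$. Denote by $S(y)$ the sphere centered at $0$ that passes through $y$ and lies in the line of $y$. Consider an orthogonal decomposition $V=\RR^n=V_0\oplus V_1\oplus\dots\oplus V_r$, with $r\geq0$ and $V_i\cong\OO^2$ for $i\geq1$, and a connected Lie subgroup $G\subset \mathrm{SO}(V_0)\times\mathrm{Spin}(9)^r$. The sets
\[
G\cdot\big(\{x_0\}\times S(x_1)\times\dots\times S(x_r)\big)
\]
are the leaves of an SRF on $V$ and on its unit sphere. We call it a \emph{standard foliation} if its regular leaves have dimension $\dim G+7r$.

\begin{theorem}\label{thmA}
Let $\pi:\U\to B$ be a smooth Riemannian submersion defined on an open subset of the round sphere $\mathbb S^{n-1}$, with a non-focal vector at $x\in\U$. Then $\pi$ has isometric holonomy near $x$ if and only if, near $x$, its fibers are open subsets of regular leaves of a standard foliation.
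\end{theorem}

\begin{theorem}\label{thmB}
Let $\F$ be a transnormal system with closed leaves on a complete Riemannian manifold $M$, with isometric holonomy on its regular part. Let $M_0$ be the union of the leaves that are not boundary points of $M/\F$. Then
\begin{itemize}
\item[(a)] $\F$ is a smooth singular foliation on $M_0$.
\item[(b)] The infinitesimal foliation at each point of $M_0$ is standard, with $G$ compact.
\item[(c)] If $M=M_0$ is a round sphere and $\F$ has more than one leaf, then $\F$ itself is standard, with $G$ compact.
\end{itemize}
\end{theorem}

In particular, in item (c), either $\F$ is homogeneous, or the sphere is $\mathbb S^{15}$, or a proper great sphere $\mathbb S^{15}$ is a union of leaves.

\begin{remark}
The classification in Theorem \ref{thmA} also applies to Finsler submersions for a Randers metric whose Zermelo data are the round metric and a Killing field $\Theta$. Indeed, by \cite[Prop.~2.12]{AAJ0}, such a submersion is Riemannian for the round metric and $\Theta$ is projectable. By \cite{Robles}, the Finsler geodesics and holonomy Jacobi fields are obtained from the Riemannian ones by applying $e^{t\Theta}$. Hence $\xi+\Theta$ is non-focal for the Randers metric if and only if $\xi$ is non-focal for the round one. If the Finsler holonomy preserves $q$, then $\mathcal L_{\pm\xi+\Theta}\,q=0$ for every unit basic field $\xi$, and so $\mathcal L_\xi q=0$.
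\end{remark}

\begin{remark}\label{sharp}
Neither hypothesis can be removed from the classification. Isoparametric hypersurfaces have isometric holonomy and no non-focal vector, and those of \cite{FKM} are in general neither homogeneous nor standard. On the other hand, the fibers of $(x,y,z)\mapsto(|x|^2,|y|^2,(xy)z)$ in $\mathbb S^{23}\subset\OO^3$ have non-focal vectors and are not standard, see \S\ref{example}. By Theorem \ref{thmA}, their holonomy preserves no metric at all.
\end{remark}

We do not settle the smoothness question in general. It remains open at boundary points and for non-isometric holonomy. For general Finsler metrics smoothness does fail at boundary points. For example, the tubes around a curve $c$ in a reversible Finsler manifold are equidistant, but a smooth flow that preserves them and moves along $c$ forces the normed spaces $T_{c(t)}M/\RR\dot c(t)$ to be isometric.

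The main new tool is a connection along the horizontal geodesics whose curvature is alternating in three of its arguments, like the associator of the octonions. Its construction develops the observation of Gromoll and Grove \cite{GG} that, in a space form, the O'Neill tensor produces vertical frames with constant inner products. The way in which $\mathbb S^7$ then appears follows the pattern of the Cartan--Schouten theorem \cite{CS}.

In \S\ref{prelim} we fix notation and collect the results that we use. In \S\ref{construction} we construct the connection and compute its curvature. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{proofA} and \S\ref{proofB}. In \S\ref{appendix} we prove an algebraic lemma stated in \S\ref{prelim} and check the example of Remark \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection{Jacobi fields along a horizontal great circle}
Let $\pi:\U\to B$ be a Riemannian submersion with $l$-dimensional fibers, where $\U$ is open in the unit sphere of $V$. For a unit horizontal vector $\zeta=(x,\xi)$, set $\gamma(t)=\gamma_\zeta(t)=\cos t\,x+\sin t\,\xi$ and $W=\{x,\xi\}^\perp$. The normal Jacobi fields along $\gamma$ are the $W$-valued solutions of $J''=-J$, and they carry the symplectic form $\la J_1',J_2\ra-\la J_1,J_2'\ra$. The holonomy Jacobi fields form an isotropic subspace $E=E_\zeta$ of dimension $l$. Let $\J\supset E$ be its symplectic orthogonal.

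A vector $X$ tangent at $\zeta$ to the bundle of unit horizontal vectors will be identified with the Jacobi field $X(t)$ obtained by differentiating $\zeta\mapsto\gamma_\zeta(t)$ along $X$. The tangent space then becomes $\RR\dot\gamma\oplus\J$. Let $\pi_*$ be the projection of this bundle to the unit tangent bundle of $B$. Its differential sends $X$ to the Jacobi field $d\pi(X(t))$ and has kernel $E$.

Let $m(t):E\to W$ be the evaluation $u\mapsto u(t)$ and $m(t)^*:W\to E^*$ its transpose. Set
\[
H_t=\ker m(t)^*,\qquad P_t=\{a^t:a\in H_t\},\qquad A_t=m'(t)^*H_t,
\]
where $a^t(s)=\sin(s-t)\,a$. For small $t$, the horizontal space at $\gamma(t)$ is $\RR\dot\gamma(t)\oplus H_t$, and $P_t$ consists of the elements of $\J$ that vanish at $t$. Given $a\in H_s$ and $b\in H_t$, we write $\alpha=m'(s)^*a$ and $\beta=m'(t)^*b$. Elements of $\Lambda^2E$ are regarded as skew maps $E^*\to E$.

\begin{lemma}\label{pencil}
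Assume that $\zeta$ is non-focal and let $I$ be an open interval.
\begin{itemize}
\item[(a)] The complex linear map $z_0m(0)+z_1m'(0)$ is injective for all $z\in\CC^2\setminus\{0\}$.
\item[(b)] As $t$ runs through $I$, the spaces $H_t$ span $W$, the spaces $P_t$ span $\J$, and the spaces $A_t$ span $E^*$.
\item[(c)] Let $\Omega:\J\to\so(W)$ be linear, with $\Omega(P_s)H_s=0$ for all $s\in I$. Then there is a unique linear map $\phi:E^*\to\Lambda^2E$ with $\Omega(a^s)=m(s)\,\phi(\alpha)\,m(s)^*$ for $s\in I$, $a\in H_s$.
\item[(d)] There is a linear map $\G:\Lambda^2\J\to\Lambda^2E^*$ with $\G(a^s\wedge b^t)=\sin^2(s-t)\,\alpha\wedge\beta$. Its restriction to $\Lambda^2E$ is bijective.
\end{itemize}
\end{lemma}
\begin{proof}
See \S\ref{pencilproof}.
\end{proof}

\subsection{Transnormal systems}\label{facts}
A \emph{manifold submetry} is the projection $\sigma:M\to\X$ of a complete Riemannian manifold onto the quotient by a partition into closed, equidistant, possibly disconnected smooth submanifolds. We use the following facts from \cite{KL}, \cite[\S1.2]{LW} and \cite[\S1, \S3 and Appendix B]{MR}.
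\begin{itemize}
\item[(S1)] Over the open and dense regular stratum of $\X$, the map $\sigma$ is a smooth Riemannian submersion. The interior points of a minimizing segment of $\X$ are all regular if one of them is.
\item[(S2)] If $\X$ has no boundary, almost every horizontal geodesic that starts in the regular part stays in it for all time. Its velocity is then non-focal.
\item[(S3)] Let $P$ be a small open subset of the fiber through $p$, and $C$ the tangent cone of $\X$ at $\sigma(p)$. For $y\in P$, the differential $\sigma_y:\nu_yP\to C$ is a manifold submetry that commutes with dilations. For short vectors, $\sigma(\exp v)=\exp(\sigma_y(v))$, and $\exp$ is a homeomorphism near the vertex of $C$. Near $P$, the foot point projection restricts to a submersion on each fiber of $\sigma$. If $\sigma(p)\notin\partial\X$, then neither $C$ nor its space of directions has boundary.
\item[(S4)] If $M$ is a round sphere, the polynomials that are constant on the fibers separate the fibers. The connected components of the fibers are again equidistant.
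\end{itemize}
The \emph{infinitesimal foliation} at $p$ consists of the components of the fibers of $\sigma_p$.

\subsection{Some classical results}
\begin{itemize}
\item[(R1)] A Killing $2$-tensor on a connected open subset of a round sphere is a sum of symmetric products of Killing fields \cite{Thompson}. In particular, it extends analytically to the sphere.
\item[(R2)] If a proper subalgebra $\mathfrak h\subset\so(E)$ acts irreducibly on a Euclidean space $E$, then the $3$-forms $\theta$ with $\theta(u,\cdot,\cdot)\in\mathfrak h$ for all $u$ form a space of dimension at most one. This is the skew-torsion holonomy theorem \cite{OR,Nagy}.
\item[(R3)] If $\mathbb S^l$ is parallelizable and $l\geq4$, then $l=7$ \cite{BM}.
\item[(R4)] Every normed bilinear map $\RR^8\times\RR^8\to\RR^8$ is the octonion product, up to isometries of the three spaces (Hurwitz). The octonionic lines are mutually isoclinic, and their symmetry group is $\mathrm{Spin}(9)$, which permutes them transitively \cite{GWZ}.
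\end{itemize}

\section{The canonical connection}\label{construction}

In this section we do not assume isometric holonomy. We first show that, along a non-focal geodesic, the base determines the ambient Euclidean space.

\begin{lemma}\label{isometry}
Let $\pi$ and $\tilde\pi$ be Riemannian submersions from open subsets of unit spheres to the same base. Let $\zeta$ and $\tilde\zeta$ be non-focal vectors with the same projection. Then there is a unique linear isometry $g$ that, for all small $t$, maps $\gamma_\zeta(t)$ to $\gamma_{\tilde\zeta}(t)$ and each horizontal lift at the first point to the corresponding lift at the second. Acting on Jacobi fields, $g$ preserves $P_t$, $\J$ and $E$, and commutes with the projections to $B$.
\end{lemma}
\begin{proof}
Let $a\in H_s$ and $b\in H_t$. The field $a^s$ projects to the Jacobi field $\bar J$ of $B$ with $\bar J(s)=0$ and $\bar J'(s)=d\pi(a)$. Hence
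\[
\sin(t-s)\,\la a,b\ra=\la \bar J(t),d\pi(b)\ra .
\]
So $\la a,b\ra$ depends only on the projections of $a$ and $b$, and this is also clear for $s=t$. The lemma now follows from Lemma \ref{pencil}(b).
\end{proof}

\begin{lemma}\label{rigid}
In the same setting, let $\Phi$ be a local diffeomorphism with $\tilde\pi\circ\Phi=\pi$ that preserves the horizontal distributions and sends $\zeta=(x,\xi)$ to $\tilde\zeta$. Then $d\Phi_x$ is an isometry.
\end{lemma}
\begin{proof}
The map $\Phi$ takes horizontal geodesics to horizontal geodesics, so it induces the linear map $X\mapsto d\Phi\circ X$ on $\RR\dot\gamma\oplus\J$. This map agrees with $g$ on $\dot\gamma$ and on each $P_t$, hence everywhere. The vectors $X(0)$ fill $T_x\U$.
\end{proof}

Fix a non-focal vector of $\pi$ and a small neighborhood $N$ of it in the unit horizontal bundle. We may assume that $N$ consists of non-focal vectors, that it is simply connected, and that $\pi_*$ and $\zeta\mapsto\gamma_\zeta(0)$ have connected fibers in $N$. From now on, $s$ and $t$ are small. By a \emph{fiber of $N$} we mean a fiber of $\pi_*$, and a function on $N$ is \emph{basic} if it is constant on these fibers. Lemma \ref{isometry} attaches to each pair of points in a fiber an element $g\in\mathrm O(V)$, which depends smoothly on the pair.

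\begin{definition}
A function $N\to V$, a vector field on $N$, or a tensor field on $E$ is \emph{canonical} if its values at any two points of a fiber are related by $g$.
\end{definition}

Every tangent vector extends locally to a canonical vector field. Canonical fields are $\pi_*$-projectable. By Lemma \ref{pencil}(b), they are locally generated, over the basic functions, by $\dot\gamma$ and the canonical sections of the bundles $P_t$.

For $u\in E_\zeta$, let $\rho_u\in\so(V)$ be the derivative of $g$ when its second point moves away from $\zeta$ with velocity $u$. The operator $\partial_uw=u(w)-\rho_uw$ differentiates the coefficients of $w$ in a canonical frame. We use the same symbol for vector fields and tensors. Thus canonical objects are those annihilated by $\partial$.

If $X$ is canonical and $U$ is a section of $E$, then $[X,U]$ is a section of $E$, and $[fX,U]=f[X,U]$ for basic $f$. Therefore
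\[
\nabla_XU=[X,U]\qquad(X\text{ canonical})
\]
defines a linear connection on $E\to N$. A tensor field on $E$ is parallel if and only if the local flows of the canonical fields preserve it. Since $[X,U](t)=X(U(t))-U(X(t))$, we have
\begin{equation}\label{nabla}
(\nabla_XU)(t)=X(U(t))-\rho_U\,X(t).
\end{equation}

\begin{proposition}\label{curvature}
There is a tensor field $u\mapsto\phi_u\in\Lambda^3E$ with the following properties.
\begin{itemize}
\item[(a)] For canonical $w:N\to V$ and a canonical section $X=a^s$ of $P_s$,
\[
\partial_u(Xw)=m(s)\,\phi_u(\alpha)\,m(s)^*w .
\]
\item[(b)] The curvature of $\nabla$ satisfies $R(\dot\gamma,\cdot)=0$ and, for canonical sections $X,Y$ of $\J$,
\[
-R(X,Y)u=\partial_u[X,Y]=\phi_u\big(\G(X\wedge Y)\big).
\]
\item[(c)] For canonical sections $\alpha,\beta,\delta$ of $E^*$, the $1$-form $u\mapsto\phi_u(\alpha,\beta,\delta)$ is closed on each fiber.
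\end{itemize}
\end{proposition}
\begin{proof}
For canonical $X$ and $w$, set $\Omega_u(X)w=\partial_u(Xw)$. Since $X$ maps basic functions to basic functions, this expression is tensorial in $X$ and $w$. Inner products of canonical functions are basic, so $\Omega_u(X)$ is skew. It annihilates $\gamma(t)$, because $X(t)$ is canonical. Hence $\Omega_u(X)\in\so(W)$.

Let $X$ be a canonical section of $P_s$ and $w$ a canonical section of $H_s$. Then $w$ is the horizontal lift at $\gamma(s)$ of a vector $\bar w$ that depends only on $\pi_*\zeta$. The point $\gamma(s)$ does not move under the flow of $X$. So $Xw$ is the horizontal lift of $X\bar w$, which is canonical. Therefore $\Omega_u(P_s)H_s=0$, and Lemma \ref{pencil}(c) gives $\phi_u:E^*\to\Lambda^2E$ satisfying (a).

Let $e_1,\dots,e_l$ be a canonical frame of $E$. The bracket of two canonical fields is projectable, so $[X,Y]=Z+\sum f_ie_i$ with $Z$ canonical. It follows that
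\[
R(X,Y)U=[[X,Y],U]-\nabla_{[X,Y]}U=-\sum U(f_i)\,e_i=-\partial_U[X,Y].
\]
In particular $c=\partial_u[X,Y]$ belongs to $E$. Its values are
\[
c(\tau)=\Omega_u(X)Y(\tau)-\Omega_u(Y)X(\tau).
\]
Take $X=a^s$ and $Y=b^t$, and note that $m(s)^*b=\sin(s-t)\beta$ and $m(t)^*a=\sin(t-s)\alpha$. Evaluating at $\tau=s$ and at $\tau=t$, and using the injectivity of $m(s)$ and $m(t)$, we get two expressions for $c$:
\begin{equation}\label{two}
c=\sin^2(s-t)\,\phi_u(\alpha)\beta=-\sin^2(s-t)\,\phi_u(\beta)\alpha .
\end{equation}
Let $s$ and $t$ vary in disjoint intervals. By Lemma \ref{pencil}(b), $\phi_u(\alpha)\beta=-\phi_u(\beta)\alpha$ for all $\alpha,\beta\in E^*$. Hence $\phi_u\in\Lambda^3E$, and we write $\phi_u(\alpha\wedge\beta)=\phi_u(\alpha)\beta$. Eq.~\eqref{two} now gives the formula in (b). The geodesic flow does not change the maps $g$, so $[\dot\gamma,Y]$ is canonical and $R(\dot\gamma,\cdot)=0$.

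Finally, choose canonical fields with $\sum_j\G(X_j\wedge Y_j)=\alpha\wedge\beta$. By (b), the $1$-form in (c) is the differential of $\sum_j\delta([X_j,Y_j])$ along the fiber.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

On the regular part of a standard foliation, $\V_x$ is the direct sum of $\mathfrak g\,x$ and the tangent spaces of the spheres $S(x_i)$. Declare these summands orthogonal. Take a fixed inner product on $\mathfrak g$, and the metric of curvature one on each $S(x_i)$. The holonomy preserves the resulting $q$.

For the converse, assume that the holonomy preserves $q$. We first split the foliation into a homogeneous part and irreducible parts. Then we identify each irreducible part with a Hopf foliation, and finally we show that different parts live on orthogonal subspaces.

\subsection{The decomposition}
The inner product $q(u(t),v(t))$ does not depend on $t$, so $q$ is a metric on $E\to N$. The flow of a canonical section of $P_t$ fixes $\gamma(t)$, and hence transports $u\in E$ without changing $u(t)$. So it preserves $q$. The geodesic flow only shifts the parameter. Therefore $\nabla q=0$.

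For the same reason, parallel sections and parallel subbundles of $E$ descend, by evaluation at $t=0$, to vertical fields and distributions near $x$. We regard vertical fields $U$ on $\U$ as sections of $E$. If $D$ is the derivative of $V$, Eq.~\eqref{nabla} reads
\begin{equation}\label{D}
D_wU=\rho_Uw+\nabla_XU\qquad\text{whenever } X(0)=w .
\end{equation}

\begin{lemma}\label{killing}
Let $U_1,\dots,U_l$ be a $q$-orthonormal frame of $\V$. Then $\K=\sum U_j\otimes U_j$ is a Killing tensor.
\end{lemma}
\begin{proof}
By Eq.~\eqref{D} and $\nabla q=0$, we have $(D_w\K)(w,w)=2\sum\la\rho_{U_j}w,w\ra\la U_j,w\ra=0$.
\end{proof}

By (R1), $\V=\im\K$ and $q$ are analytic, and hence so is $\nabla$. In particular, its holonomy algebra $\mathfrak h\subset\so(E)$ does not change when $N$ is shrunk. Identify $E$ with $E^*$ by means of $q$. The curvature operators are skew, so $\phi$ is a $4$-form by Proposition \ref{curvature}(b). At each point they span the same space as the operators $\phi(\alpha,\beta,\cdot,\cdot)$.

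Write $E=E_0\oplus E_1\oplus\dots\oplus E_r$ as an orthogonal sum of parallel subbundles, where $\mathfrak h$ acts trivially on $E_0$, and irreducibly and nontrivially on the other summands. Let $\V_i$ be the distribution defined by $E_i$.

\begin{lemma}\label{split}
For $i,j\geq1$ with $i\neq j$, the following hold.
\begin{itemize}
\item[(a)] $\mathfrak h=\so(E_1)\oplus\dots\oplus\so(E_r)$ and $\dim E_i\geq4$.
\item[(b)] The distributions $\V_i$ and $\V_i\oplus\V_j$ are integrable. With the metric $q$, the leaves of the latter are locally Riemannian products of leaves of $\V_i$ and $\V_j$.
\item[(c)] The parallel sections of $E$ form the Lie algebra $\mathfrak g$ of all vertical Killing fields of the sphere. These fields preserve $\V_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The operators $\phi(\alpha,\beta,\cdot,\cdot)$ annihilate $E_0$ and preserve each $E_i$. Hence $\phi=\sum\phi_i$ with $\phi_i\in\Lambda^4E_i$. By the Ambrose--Singer theorem, $\mathfrak h=\bigoplus\mathfrak h_i$ with $\mathfrak h_i\subset\so(E_i)$, and $\phi_i\neq0$ at some point. The contractions of a nonzero $4$-form span a space of $3$-forms of dimension at least four. So (R2) gives $\mathfrak h_i=\so(E_i)$.

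(b) Let $\nabla^q$ be the Levi-Civita connection of $q$ on the fibers. For a section $U$ of $E_i$, the component of $\nabla^q_vU$ orthogonal to $E_i$ is tensorial. This tensor is parallel, because canonical flows map fibers isometrically to fibers and preserve $E_i$. By (a), it must have the form $q(v,U)\,b_i$ with $b_i\in E_0$. Both statements follow.

(c) The flow of a parallel section preserves the fibers of $N$ and all canonical fields $X$. So the differential of the induced flow on $\U$ maps $X(0)$ to $gX(0)$, and is an isometry. Conversely, a vertical Killing field $K$ satisfies $\rho_K=K$, by the uniqueness in Lemma \ref{isometry}. It is then parallel by Eq.~\eqref{D}. The map $U\mapsto[K,U]\bmod E_i$ is a parallel homomorphism $E_i\to E/E_i$, and it vanishes by (a).
\end{proof}

\begin{lemma}\label{sub}
For $i\geq1$, the foliation $\F_i$ tangent to $\V_i$ is Riemannian and its holonomy preserves $q$. The vectors of $N$ are non-focal for $\F_i$, and the canonical connection of $\F_i$ has holonomy algebra $\so(E_i)$.
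\end{lemma}
\begin{proof}
Let $U,U'$ be sections of $\V_i$, and let $w$ be orthogonal to $\V_i$ in the round metric. By Eq.~\eqref{D}, $\la D_wU,w\ra=0$, so $\F_i$ is Riemannian. Suppose that $U$ restricts to a holonomy Jacobi field of $\F_i$ along the geodesic with velocity $w$. Then
\[
\la D_wU,U'\ra=-\la w,D_{U'}U\ra=-\la w,\rho_UU'\ra=\la\rho_Uw,U'\ra .
\]
Hence $\nabla_XU=0$ in Eq.~\eqref{D}, and the derivative of $q(U,U)$ along $w$ vanishes.

Basic fields of $\pi$ are basic for $\F_i$, since along a leaf they are gradients of functions constant on the leaves of $\F_i$. Thus, for $\zeta\in N$, the holonomy Jacobi fields of $\F_i$ are the elements of $E_i$, and $\zeta$ is non-focal. By uniqueness, $\F_i$ and $\pi$ also define the same maps $g$. By Eq.~\eqref{nabla}, the canonical connection of $\F_i$ restricts to $\nabla|_{E_i}$ over $N$.
\end{proof}

\subsection{The irreducible case}
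In this subsection we assume that $E=E_1$, so that $\mathfrak h=\so(E)$ and $l\geq4$. By Lemma \ref{sub}, the results will apply to each $\F_i$. By analyticity, $\phi\neq0$ on a dense open subset of $N$.

The curvature tensor of $q$ on the fibers is $\nabla$-parallel, so the fibers have constant curvature $\kappa$. Consider the canonical tensors $h(t)=m(t)^*m(t)$, and let $e_1,\dots,e_l$ be a canonical frame that is orthonormal for $h(0)$. Since $\nabla q=0$, the $e_j$ are Killing fields of $q$ on each fiber.

\begin{lemma}\label{seven}
The function $\det q(e_i,e_j)$ is basic, $\kappa>0$ and $l=7$.
\end{lemma}
\begin{proof}
As $h(t)$ is canonical, the differential of $\log(\det q/\det h(t))$ along the fibers does not depend on $t$. It is preserved by the canonical sections of $P_t$, which preserve both $q$ and $h(t)$, and by the geodesic flow. So it is a parallel section of $E^*$, and it vanishes.

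Suppose that $\kappa\leq0$, and take a fiber $L$ on which $\phi$ is not identically zero. We identify $L$ with a plaque in the sphere. The $q$-geodesics of $L$ are projections of trajectories of the Hamiltonian $\frac12\K$ on $T^*\mathbb S^{n-1}$. This Hamiltonian is analytic, and its flow is complete because it preserves the length of covectors. So the $q$-exponential map at a point of $L$ extends to an analytic map $f:\hat L\to\mathbb S^{n-1}$, where $\hat L$ is the simply connected space form of curvature $\kappa$. The Killing fields $e_j$ extend to $\hat L$. By analytic continuation, on all of $\hat L$ the matrix $(q(e_i,e_j))$ has constant determinant, the vectors $df(e_j)$ are orthonormal, and
\[
\tr\big((q(e_i,e_j))^{-1}\big)=|df|^2=(\tr\K)\circ f .
\]
The right-hand side is bounded. Hence the eigenvalues of the matrix are bounded below, and therefore also above. A bounded Killing field vanishes if $\kappa<0$ and is parallel if $\kappa=0$. So $\kappa=0$ and $[e_i,e_j]=0$ on $L$. Then Proposition \ref{curvature}(b) and Lemma \ref{pencil}(d) give $\phi=0$ on $L$, a contradiction.

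Thus $\kappa>0$. The $e_j$ extend to Killing fields of a round $\mathbb S^l$ with constant nonzero Gram determinant, and (R3) gives $l=7$.
\end{proof}

We rescale $q$ so that $\kappa=1$.

\begin{lemma}\label{cross}
The metric $q$ is canonical. At a point where $\phi\neq0$, the $2$-form $\phi(\alpha,u,\cdot,\cdot)$ has rank four whenever $\alpha$ and $u$ are linearly independent.
\end{lemma}
\begin{proof}
On a fiber, let $\alpha,\beta,\delta$ denote vector fields that are $q$-dual to canonical $1$-forms. Define a product on each tangent space by $\alpha\cdot\beta=\ell_\alpha\beta=\nabla^q_\alpha\beta$. The functions $q(\beta,e_j)$ are constant, so
\[
q(\alpha\cdot\beta,e_j)=-q(\beta,\nabla^q_\alpha e_j).
\]
Since $e_j$ is Killing, the product is skew-symmetric. Thus $[\alpha,\beta]=2\,\alpha\cdot\beta$, and the integral curves of $\alpha$ are geodesics. The same formula gives
\[
\operatorname{div}\alpha=-\tr\ell_\alpha=\tfrac12\,\alpha\big(\log\det q(e_i,e_j)\big)=0 .
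\]
At a point where $|\alpha|=1$, the Jacobi equation shows that the flow of $\alpha$ at time $\tau$ has Jacobian $\det(\cos\tau-\sin\tau\,\ell_\alpha)$, computed on $E/\RR\alpha$. This Jacobian equals $1$. Therefore, for any $\alpha\neq0$, the eigenvalues of $\ell_\alpha$ on $E/\RR\alpha$ are $\pm i|\alpha|$. Denote the three-dimensional generalized eigenspaces by $T^\pm$.

By Proposition \ref{curvature}(c), the $1$-form $\phi(\cdot,\alpha,\beta,\delta)$ is closed. It vanishes on the fields $\alpha$ and $\beta$, and hence on their bracket. So the $3$-form $\theta=\phi(\alpha,\cdot,\cdot,\cdot)$ on $E/\RR\alpha$ satisfies
\begin{equation}\label{centroid}
\theta(\ell_\alpha\beta,\beta,\cdot)=0,\qquad\text{or equivalently}\qquad\theta(\ell_\alpha\beta,\delta,\cdot)=\theta(\beta,\ell_\alpha\delta,\cdot).
\end{equation}
It follows that $\theta(T^+,T^-,\cdot)=0$. If $\theta\neq0$, it is therefore the real part of a complex volume form on $T^+$. Its contraction with any nonzero real vector then has rank four, and Eq.~\eqref{centroid} forces $\ell_\alpha$ to be a scalar on $T^+$.

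Fix a point where $\phi\neq0$. Then $\theta\neq0$ for generic $\alpha$. By the statement on ranks, no nonzero vector annihilates $\phi$, so $\theta\neq0$ for every $\alpha\neq0$. This proves the second assertion. It also gives a bilinear form $\lambda$ such that
\begin{equation}\label{square}
\ell_\alpha^2\beta+|\alpha|^2\beta=\lambda(\alpha,\beta)\,\alpha .
\end{equation}
Polarizing in $\alpha$, we get
\[
-\ell_\alpha\ell_\beta\delta-\ell_{\alpha\cdot\beta}\,\delta+2q(\alpha,\delta)\beta=\lambda(\alpha,\beta)\delta+\lambda(\delta,\beta)\alpha .
\]
Take the trace in $\delta$. Since $\tr\ell_{\alpha\cdot\beta}=0$ and $\tr(\ell_\alpha\ell_\beta)=-6q(\alpha,\beta)$, we find $8q=8\lambda$. Applying $\ell_\alpha$ to Eq.~\eqref{square} shows that its left-hand side vanishes when $\beta$ is replaced by $\alpha\cdot\beta$. So $q(\alpha,\alpha\cdot\beta)=0$, that is, $q(\delta\cdot\alpha,\beta)$ is totally skew. Therefore $\delta(q(\alpha,\beta))=0$. By continuity this holds everywhere, and $q$ is canonical.
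\end{proof}

\begin{lemma}\label{umbilic}
Each $h(t)$ is a multiple of $q$.
\end{lemma}
\begin{proof}
It suffices to consider a point where $\phi\neq0$. By Lemma \ref{cross}, the tensor $\K_{\gamma(t)}=m(t)m(t)^*$ is canonical. It is constant along the sections of $P_t$. By Proposition \ref{curvature}(a), it therefore commutes with $m(t)\phi_u(\alpha)m(t)^*$. In other words, $h(t)$ commutes with $\phi_u(\alpha)$ for all $u\in E$ and $\alpha\in A_t$.

Let $\alpha\in A_t$ be nonzero. The common kernel $\RR\alpha$ of the operators $\phi_u(\alpha)$ is invariant under $h(t)$. If $u\perp\alpha$ is an eigenvector and $v$ is an eigenvector with another eigenvalue, then $\phi(\cdot,\alpha,u,v)=0$. So the eigenspace of $u$ in $\alpha^\perp$ contains the four-dimensional image of $\phi_u(\alpha)$. As $\dim\alpha^\perp=6$, there is only one such eigenspace. Hence $h(t)=c_1\mathrm{Id}+c_2\,\alpha\otimes\alpha$.

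Suppose that $h(t)$ is not a scalar for $t$ in some interval. By Lemma \ref{pencil}(b), we find seven independent vectors $\alpha$ for which $\alpha\otimes\alpha$ lies in the span of $\mathrm{Id}$ and the $h(t)$. But $h(t)$ is quadratic in $(\cos t,\sin t)$, so this span has dimension at most four, a contradiction.
\end{proof}

\begin{proposition}\label{hopf}
There is a subspace $V_1\cong\OO^2$ of $V$ such that the fibers of $\pi$ near $x$ are open subsets of the spheres $y_0+S(y_1)$, with $y_0\in V_1^\perp$ and $y_1\in V_1$.
\end{proposition}
\begin{proof}
By Lemma \ref{umbilic}, the round metric restricts to $Q\,q$ on $\V$, for a function $Q$. This function is constant on the leaves, because $h(0)$ and $q$ are canonical. Moreover $7Q=\tr\K$, so (R1) gives $Q(y)=\la\Pi y,y\ra$ for a symmetric endomorphism $\Pi$ of $V$.

Differentiating $|u(t)|^2=Q(\gamma(t))\,q(u,u)$, we see that each leaf is totally umbilical in $V$, with mean curvature vector $-\Pi y/Q$. Its sectional curvature is $1/Q$, so $|\Pi y|^2=Q(y)$. Hence $\Pi$ is the orthogonal projection onto a subspace $V_1$. The leaf through $y$ is then part of a round sphere with center $y-\Pi y$, and its image under $\Pi$ spans an $8$-dimensional subspace $F_y\subset V_1$.

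Extend the foliation by dilations to a Riemannian foliation of an open cone in $V$. Choose $\zeta\in N$ with $\phi\neq0$, let $L$ be the leaf through $\gamma(0)$, and write $V_1=F\oplus F'$ orthogonally, with $F=F_{\gamma(0)}$. Along $L$, the field $\Pi y$ and the constant fields in $V_1^\perp$ are basic, since they are gradients of functions constant on the leaves. So every $a\in F'$ extends to a basic field $a(y)$ with values in $F'$. For small $a$, the points $y+a(y)$ lie in one leaf, and their projections span an $8$-dimensional space. Therefore $a(y)=\hat a\,\Pi y$ for a linear map $\hat a:F\to F'$. Basic fields have constant length, so
\begin{equation}\label{normed}
|\hat a\,v|=Q^{-1/2}\,|a|\,|v|\qquad(a\in F',\ v\in F).
\end{equation}

Let $b$ be the $F'$-component of $\dot\gamma(0)$. Then $b\neq0$, since otherwise the holonomy Jacobi fields would have the form $(\cos t+c\sin t)u(0)$ and would vanish somewhere. The spaces $F_{\gamma(t)}$ span the $16$-dimensional space $F\oplus\hat bF$. Its orthogonal complement in $V_1$ is $W_0=V_1\cap\bigcap_tH_t$, which is the same subspace at all points of the fiber of $N$ through $\zeta$. The maps $g$ preserve $W_0$, because they fix $V_1^\perp$.

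Suppose that $W_0\neq0$, and let $a$ be a nonzero canonical function on this fiber with values in $W_0$. By Proposition \ref{curvature}(a), the canonical fields $e_j$ take such functions to canonical functions. So $e_j(a)$ and $[e_i,e_j](a)$ are canonical. Now $a$ is a basic field with values in $F'$, and $u\mapsto u(a)=\hat a\,u(0)$ is injective. Hence $[e_i,e_j]$ is canonical. By Proposition \ref{curvature}(b) and Lemma \ref{pencil}(d), this gives $\phi=0$, a contradiction.

Thus $\dim F'=8$. By Eq.~\eqref{normed} and (R4), the graphs of the maps $\hat a$ are octonionic lines for some identification $V_1\cong\OO^2$. This proves the statement near $L$, and hence near $x$ by analyticity.
\end{proof}

\subsection{Orthogonality of the factors}
We return to the general case. By Lemma \ref{sub} and Proposition \ref{hopf}, each $\F_i$ is the Hopf foliation of a subspace $V_i\cong\OO^2$, extended trivially to $V$. Let $\Pi_i$ be the orthogonal projection onto $V_i$.

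\begin{lemma}\label{orth}
The spaces $V_1,\dots,V_r$ are mutually orthogonal.
\end{lemma}
\begin{proof}
We consider $V_1$ and $V_2$. By Lemma \ref{split}(b), a leaf of $\V_1\oplus\V_2$ has a local parametrization $y(s_1,s_2)$ by $\mathbb S^7\times\mathbb S^7$ that is homothetic on each factor. For fixed $s_2$, the component $\Pi_1y$ is linear in $s_1$ and $y-\Pi_1y$ is constant. The same holds with the indices exchanged. So $y$ extends to a bi-affine map on $\RR^8\times\RR^8$, and
\[
(1-2\Pi_1)\,y(s_1,s_2)=y(-s_1,s_2),\qquad(1-2\Pi_2)\,y(s_1,s_2)=y(s_1,-s_2).
\]
These leaves fill an open set, so $\Pi_1$ and $\Pi_2$ commute.

Let $e$ be a unit vector of $V_1'=V_1\cap V_2^\perp$, and $F$ the octonionic line of $V_1$ through $e$. The function $\la e,y(s_1,s_2)\ra^2$ does not depend on $s_2$. So its mean over $s_1\in\mathbb S^7$ is constant along $\F_2$. Since octonionic lines are isoclinic, this mean equals $\frac18|\Pi_Fy|^2$, where $\Pi_F$ is the projection onto $F$. By analyticity, $|\Pi_Fy|^2$ is constant on all leaves of $\F_2$ in $V$. Hence $F$ is invariant under $1-2\Pi_2$, and $F\cap V_2$ is either zero or a union of octonionic lines of $V_2$. As $e\notin V_2$, it is zero, and $F\subset V_1'$. Two distinct lines span $V_1$. Therefore $V_1'$ is $V_1$, or $0$, or one octonionic line. We exclude the last two cases.

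If $V_1'=0$, then $V_1=V_2$. The vectors $\Pi_1x$ and $\Pi_1\xi$ are independent, since $\xi$ is non-focal. So $m(t)$ maps the $14$-dimensional space $E_1\oplus E_2$ to the $14$-dimensional space $V_1\cap W$. The determinant of $z_0m(0)+z_1m'(0)$ on this space vanishes for some $z\neq0$, against Lemma \ref{pencil}(a).

If $V_1'$ is a line, then so is $V_2'=V_2\cap V_1^\perp$. Use coordinates $(y_1,w,y_2)$ on $V_1'\oplus(V_1\cap V_2)\oplus V_2'$. At generic points, $\V_1$ and $\V_2$ are spanned by the fields
\[
\big(v_1,\ C_1(y_1,v_1)\,w,\ 0\big)\qquad\text{and}\qquad\big(0,\ C_2(y_2,v_2)\,w,\ v_2\big),
\]
where $v_i=v_i(y_i)$ is orthogonal to $y_i$. Here $C_i(y_i,v_i)$ is the skew map $w\mapsto(wy_i^{-1})v_i$, in the octonionic coordinates of $V_i$. The bracket of two such fields is $(0,[C_2,C_1]w,0)$. It lies in $\V_1\oplus\V_2$, so it vanishes. But for fixed $y_1$, the maps $C_1(y_1,v_1)$ make $\RR^8$ a Clifford module with seven generators, and hence generate $\mathrm{End}(\RR^8)$. They cannot all commute with a nonzero skew map.
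\end{proof}

Let $V_0$ be the orthogonal complement of $V_1\oplus\dots\oplus V_r$, and $G$ the connected group with Lie algebra $\mathfrak g$. By Lemma \ref{split}(c) and analyticity, $G$ preserves each $V_i$ and permutes its octonionic lines. So $G\subset\mathrm{SO}(V_0)\times\mathrm{Spin}(9)^r$. Near $x$ we have $\V_y=\mathfrak g\,y\oplus\V_1\oplus\dots\oplus\V_r$, of dimension $\dim G+7r$. This proves Theorem \ref{thmA}.\qed

\section{Proof of Theorem \ref{thmB}}\label{proofB}

\subsection{Spheres}
Item (c) follows from (S2) and the next lemma.

\begin{lemma}\label{global}
Let $\sigma$ be a manifold submetry of a round sphere. Suppose that on some open set of regular points it has isometric holonomy and a non-focal vector. Then the components of its fibers are the leaves of a standard foliation with $G$ compact.
\end{lemma}
\begin{proof}
By Theorem \ref{thmA}, the fibers agree on an open set with a standard foliation $\F'$. By analyticity, the polynomials in (S4) are constant on all leaves of $\F'$. So each leaf of $\F'$ lies in a fiber, and the closure of $G$ preserves each fiber. As $\mathfrak g$ contains all vertical Killing fields, $G$ is closed. On a dense open set, the compact leaves of $\F'$ have the same dimension as the fibers, and so they are components of fibers. Two equidistant partitions of a sphere into closed sets that agree on a dense set coincide.
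\end{proof}

\subsection{Smoothness}
Let $\sigma:M\to M/\F$ be the projection and $p\in M_0$. Items (a) and (b) are clear at regular points. So assume that $p$ is not regular, and use the notation of (S3). Since $C$ has no boundary, $\dim C\geq2$. We identify a tube around $P$ with a neighborhood of the zero section of $\nu P$. Let $\mathcal O$ be its regular part and $\mathsf g$ its metric.

By (S1) and (S3), the dilations $\mu_\lambda(v)=\lambda v$, $0<\lambda\leq1$, map $\mathcal O$ into itself and take leaves to leaves. They preserve $q$, because on each leaf they are endpoint maps of a basic field. As in Molino's homothety argument \cite{Molino}, consider the metrics $\mathsf g_\lambda=\lambda^{-2}\mu_\lambda^*\mathsf g$. For each of them, $\F|_{\mathcal O}$ is Riemannian and its holonomy preserves $q$. Thus, for local functions $f,f'$ constant on the leaves,
\begin{equation}\label{limit}
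df'(\grad_\lambda f)\ \text{ is constant on the leaves,}\qquad\mathcal L_{\grad_\lambda f}\,q=0 .
\end{equation}
As $\lambda\to0$, the field $\grad_\lambda f$ converges smoothly to $\grad_0f$, the Euclidean gradient of the restrictions of $f$ to the spaces $\nu_yP$. Hence Eq.~\eqref{limit} also holds for $\lambda=0$.

The leaves are transverse to each $\nu_yP$. So a local quotient map of $\F|_{\mathcal O}$ restricts to Riemannian submersions from open subsets of the Euclidean spaces $\nu_yP$ onto one and the same Riemannian manifold $B$. Their fibers are open subsets of the fibers of $\sigma_y$, and their holonomy preserves the restriction of $q$. By (S2) and (S3), there is $v_0\in\mathcal O\cap\nu_pP$ at which the restriction of $\sigma_p$ to the sphere through $v_0$ is regular and has a non-focal vector. Now Lemma \ref{global} proves item (b).

To prove item (a), let $\bar Y$ be a vector field on $P$. Let $Y$ be the unique vector field on $\mathcal O$ that is tangent to the leaves, projects to $\bar Y$, and is $q$-orthogonal to the intersections of the leaves with the spaces $\nu_yP$.

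\begin{lemma}\label{linear}
After shrinking $P$, the field $Y$ agrees near $v_0$ with a smooth vector field $\tilde Y$ on $\nu P$ whose local flow consists of linear isometries between the normal spaces.
\end{lemma}
\begin{proof}
The flow of $\grad_0f$ preserves the foliation, the metric $q$ and the projection to $P$. So it commutes with the flow of $Y$. The latter therefore gives local diffeomorphisms $\Phi:\nu_yP\to\nu_{y'}P$ over $B$ that preserve the horizontal distributions. Since $|v|$ is constant on the leaves, $\Phi$ preserves the spheres centered at $0$ and commutes with dilations. Non-focality is an open condition. So Lemma \ref{rigid} shows that, near $v_0$ and for small times, $\Phi$ is the restriction of a linear isometry.

In an orthonormal trivialization of $\nu P$, we thus have $Y(y,v)=(\bar Y(y),K(y)v)$ near $v_0$, with $K(y)$ skew. The matrix $K(y)$ is smooth in $y$, since it is determined by the values of $Y$ on a basis of vectors close to $v_0$. The same formula defines $\tilde Y$.
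\end{proof}

\begin{lemma}\label{tangent}
The field $\tilde Y$ is tangent to all leaves in a neighborhood of $p$.
\end{lemma}
\begin{proof}
Let $\Phi:\nu_yP\to\nu_{y'}P$ be given by the flow of $\tilde Y$, for $y$ near $p$ and a small time. The manifold submetries $\sigma_y$ and $\sigma_{y'}\circ\Phi$ agree on a nonempty open set. By (S3), it suffices to prove that they are equal. Let $\mathcal R$ be the regular part of $\sigma_y$, and $\mathcal D\neq\emptyset$ the interior of the subset of $\mathcal R$ where the two maps agree.

Let $v\in\mathcal R$ be a limit of points of $\mathcal D$. Both maps send $v$ to the same regular point $c\in C$. Choose $c_j$ close to $c$ so that the functions $d(c_j,\cdot)$ are coordinates around $c$. Their pullbacks under either map are distances to nearby regular fibers. By (S4), these fibers are analytic submanifolds, so the pullbacks are analytic near $v$. As they agree on $\mathcal D$, they agree near $v$. Hence $\mathcal D$ is a union of components of $\mathcal R$.

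In particular, $\mathcal D$ contains a component of a regular fiber, which is compact. Every point of $\nu_yP$ lies on a line normal to this component. By (S2), such a line is a limit of horizontal lines contained in $\mathcal R$, and these are eventually contained in $\mathcal D$. So $\mathcal D$ is dense, and the two maps coincide.
\end{proof}

Multiplying $\tilde Y$ by a cutoff function, we get a smooth vector field on $M$ that is tangent to all leaves and takes the arbitrary value $\bar Y(p)$ at $p$. This proves Theorem \ref{thmB}.\qed

\section{On pencils of Jacobi fields}\label{appendix}

\subsection{Proof of Lemma \ref{pencil}}\label{pencilproof}
Write $m_0=m(0)$, $m_1=m'(0)$ and $m_z=z_0m_0+z_1m_1$. We complexify all spaces and extend inner products bilinearly. The isotropy of $E$ means that $m_0^*m_1$ is symmetric.

(a) If $z$ is proportional to a real vector, $m_z$ is injective by hypothesis. Suppose that $m_0u=\lambda m_1u$ with $\lambda\notin\RR$. The number $\la m_0u,m_1\bar u\ra=\lambda\la m_1u,m_1\bar u\ra$ is real, by symmetry. So $m_1u=0$, and $u=0$.

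(b) A normal Jacobi field $J$ is symplectically orthogonal to all $P_t$ if and only if $J(t)\in\im m(t)$ for all $t\in I$. In that case $J_z=z_0J(0)+z_1J'(0)$ lies in $\im m_z$ for every $z\neq0$. The map $z\mapsto m_z^{-1}J_z$ is holomorphic on $\CC P^1$, hence constant. So $J\in E$, which shows that the $P_t$ span $\J$.

If $w\in W$ is orthogonal to all $H_t$, the same argument shows that $\cos t\,w$ belongs to $E$. It vanishes at $\pi/2$, so $w=0$. If $u\in E$ is annihilated by all $A_t$, it shows that $u'\in E$. Since $u(t)+iu'(t)$ is $e^{-it}$ times a constant vector, $m_{(i,1)}(u+iu')=0$. So $u=0$ by (a).

(c) The spaces $H_z=\ker m_z^*$ form a holomorphic bundle $H$ over $\CC P^1$. For $a\in H_z$, let $a^z\in\J$ have initial conditions $(-z_1a,z_0a)$. For $z=(\cos s,\sin s)$, this is $a^s$. By analytic continuation, $\Omega(a^z)H_z=0$ for all $z$. Since $\Omega(a^z)$ is skew, it equals $m_z\,\Xi(z,a)\,m_z^*$, where $\Xi(z,a)\in\Lambda^2E$ is holomorphic, linear in $a$ and homogeneous of degree $-1$ in $z$. So the components of $\Xi$ are sections of $H^*(-1)$. The exact sequence
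\[
0\longrightarrow E\otimes\mathcal O_{\CC P^1}(-2)\stackrel{m}{\longrightarrow}W\otimes\mathcal O_{\CC P^1}(-1)\longrightarrow H^*(-1)\longrightarrow0
\]
shows that the space of such sections has dimension $l$.

Define $\alpha(z,a)\in E^*$ by $m_{z'}^*a=\det(z,z')\,\alpha(z,a)$ for all $z'$. For $z=(\cos s,\sin s)$, this is $m'(s)^*a$. The $l$ components of $\alpha$ are sections of $H^*(-1)$, and they are independent by (b). Hence $\Xi=\phi(\alpha)$ for a unique linear map $\phi$, which is real by uniqueness.

(d) For $X\in\J$, set
\[
\tau_0X=m_0^*X(0),\qquad\tau_1X=m_0^*X'(0)=m_1^*X(0),\qquad\tau_2X=m_1^*X'(0),
\]
and define
\[
\G(X\wedge Y)=\tau_0X\wedge\tau_2Y+\tau_2X\wedge\tau_0Y-2\,\tau_1X\wedge\tau_1Y .
\]
For $X=a^s$, the three covectors are $\sin^2\!s\,\alpha$, $-\sin s\cos s\,\alpha$ and $\cos^2\!s\,\alpha$. This gives the stated formula.

Identify $E$ with $E^*$ by means of $m_0^*m_0$. Set $S=m_0^*m_1$ and $T=m_1^*(1-m_0m_0^*)m_1\geq0$, so that $m_1^*m_1=S^2+T$. On a skew endomorphism $\omega$ of $E$,
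\[
\G\omega=[S,[S,\omega]]+T\omega+\omega T .
\]
If $\G\omega=0$, taking the inner product with $\omega$ gives $[S,\omega]=0$ and $T\omega=0$. If $\omega\neq0$, its image then contains a nonzero $u$ with $Tu=0$ and $Su=\lambda u$, $\lambda\in\RR$. Thus $m_1u=\lambda m_0u$, against (a).\qed

\subsection{The example of Remark \ref{sharp}}\label{example}
This is one of the multilinear norm-preserving maps considered in \cite{BO}. On the open set where $x,y,z\neq0$, its fibers are diffeomorphic to $\mathbb S^7\times\mathbb S^7$. The Euclidean gradients of the functions $f_a=\la(xy)z,a\ra$ satisfy
\[
\la\grad f_a,\grad f_b\ra=\big(|x|^2|y|^2+|y|^2|z|^2+|z|^2|x|^2\big)\la a,b\ra,
\]
and the inner product of $\grad f_a$ with the gradient of $|x|^2$, $|y|^2$ or $|z|^2$ is $2f_a$. So the foliation is Riemannian. The great circle $e^{it}(1,1,1)/\sqrt3$ is horizontal and stays in this open set. Hence its velocity is non-focal.

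A vertical Killing field preserves the three norms. So it has the form $(K_1,K_2,K_3)$, with
\[
(K_1x\cdot y+x\cdot K_2y)\,z+(xy)\,K_3z=0 .
\]
Setting $z=1$ and $c=K_31$, and substituting back, we get $(wc)z=w\,K_3z$ for all $w,z$. So $K_3z=cz$, and $c$ associates with all octonions. As $c$ is imaginary, $c=0$. The same argument then gives $K_2=0$ and $K_1=0$. A standard foliation with these leaves would thus have $G$ trivial and $r=2$, which is impossible in $\RR^{24}$.

\begin{thebibliography}{99}

\bibitem{AAJ0} M.~M. Alexandrino, B.~O. Alves and M.~A. Javaloyes, \emph{On singular Finsler foliation}, Ann. Mat. Pura Appl. \textbf{198} (2019); arXiv:1708.05457.

\bibitem{AAJ} M.~M. Alexandrino, B.~Alves and M.~A. Javaloyes, \emph{On equifocal Finsler submanifolds and analytic maps}, arXiv:2102.01257.

\bibitem{AR} M.~M. Alexandrino and M.~Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017).

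\bibitem{BO} P.~Baird and Y.-L. Ou, \emph{Harmonic maps and morphisms from multilinear norm-preserving mappings}, Internat. J. Math. \textbf{8} (1997).

\bibitem{Bolton} J.~Bolton, \emph{Transnormal systems}, Quart. J. Math. Oxford \textbf{24} (1973).

\bibitem{BM} R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres}, Bull. Amer. Math. Soc. \textbf{64} (1958).

\bibitem{CS} \'E.~Cartan and J.~A. Schouten, \emph{On Riemannian geometries admitting an absolute parallelism}, Proc. Akad. Wetensch. Amsterdam \textbf{29} (1926).

\bibitem{Escobales} R.~Escobales, \emph{Riemannian submersions with totally geodesic fibers}, J. Differential Geom. \textbf{10} (1975).

\bibitem{FKM} D.~Ferus, H.~Karcher and H.-F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981).

\bibitem{GWZ} H.~Gluck, F.~Warner and W.~Ziller, \emph{The geometry of the Hopf fibrations}, Enseign. Math. \textbf{32} (1986).

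\bibitem{GG} D.~Gromoll and K.~Grove, \emph{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. \textbf{28} (1988).

\bibitem{KL} V.~Kapovitch and A.~Lytchak, \emph{The structure of submetries}, Geom. Topol. \textbf{26} (2022); arXiv:2007.01325.

\bibitem{LWspheres} A.~Lytchak and B.~Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. \textbf{20} (2016).

\bibitem{LW} A.~Lytchak and B.~Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem{MR} R.~Mendes and M.~Radeschi, \emph{Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, Geom. Funct. Anal. \textbf{30} (2020); arXiv:1908.05796.

\bibitem{Molino} P.~Molino, \emph{Riemannian foliations}, Progr. Math. 73, Birkh\"auser, 1988.

\bibitem{Nagy} P.-A. Nagy, \emph{Skew-symmetric prolongations of Lie algebras and applications}, J. Lie Theory \textbf{23} (2013).

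\bibitem{OR} C.~Olmos and S.~Reggiani, \emph{The skew-torsion holonomy theorem and naturally reductive spaces}, J. Reine Angew. Math. \textbf{664} (2012).

\bibitem{RadLow} M.~Radeschi, \emph{Low dimensional singular Riemannian foliations in spheres}, arXiv:1203.6113.

\bibitem{RadClifford} M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem{Ranjan} A.~Ranjan, \emph{Riemannian submersions of spheres with totally geodesic fibres}, Osaka J. Math. \textbf{22} (1985).

\bibitem{Robles} C.~Robles, \emph{Geodesics in Randers spaces of constant curvature}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Speranca} L.~D. Speran\c{c}a, \emph{On Riemannian foliations over positively curved manifolds}, arXiv:1602.01046.

\bibitem{Thompson} G.~Thompson, \emph{Killing tensors in spaces of constant curvature}, J. Math. Phys. \textbf{27} (1986).

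\bibitem{Th} G.~Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991).

\bibitem{WilkingIndex} B.~Wilking, \emph{Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. \textbf{144} (2001).

\bibitem{WilkingDual} B.~Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007).

\end{thebibliography}

\end{document}
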